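\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[in]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\WR}{\mathtt{WR}}
\newcommand{\EHP}{\mathtt{EHP}}
\newcommand{\AEHP}{\mathtt{AEHP}}
\newcommand{\rest}{\mathord{\vert}}
\DeclareMathOperator{\Age}{Age}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Forb}{Forb}

\title{Weak randomness without closure under substitutions}
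\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A graphon is weakly random if the same finite graphs have positive density in all of its subgraphons. A hereditary family belongs to $\WR$ if each of its limits has a weakly random subgraphon. Coregliano and Malliaris characterized $\WR$ among families of graphs closed under substitutions. We characterize it among all hereditary families, in every finite relational language, by the absence of one kind of tower of finite blow-ups. For graphs there are two obstructions: their antichains of prime graphs, and a second one that cannot occur in families closed under substitutions.

  We also prove that every family of graphs in $\WR$ has the Erd\H{o}s--Hajnal property, and we extend both the criterion by prime structures and the description of persistent families to all arities.
\end{abstract}

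\section{Introduction}

In a quasirandom graphon, passing to a subgraphon does not change the density of any finite graph (see~\cite{CGW89} for quasirandomness and~\cite{LS06} for graphons). Coregliano and Malliaris~\cite{CM22b} called a graphon \emph{weakly random} if passing to a subgraphon does not change which densities are positive. They proved that the families of graphs appearing in weakly random graphons are exactly the infinite hereditary families closed under substitutions. This paper concerns the accompanying Ramsey question: which hereditary families force a weakly random subgraphon in each of their limits? Such families form the class $\WR$.

The question comes from the Erd\H{o}s--Hajnal Conjecture~\cite{EH89}, which predicts that the graphs of a proper hereditary family have cliques or anti-cliques of polynomial size. This property is abbreviated $\EHP$. Its approximate version $\AEHP$ asks for a complete or empty subgraphon in every limit. It was shown in~\cite{CM22a} that $\AEHP$ holds exactly for the families that omit a cograph, and that it implies $\EHP$. Since complete and empty graphons are weakly random, we have $\AEHP\subseteq\WR$.

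The main result of~\cite{CM22b} on $\WR$ says that a hereditary family of graphs \emph{closed under substitutions} is in $\WR$ if and only if it is \emph{primally almost finite}, that is, it has no infinite antichain of prime graphs. That paper extends the result to languages of arity at most two. It leaves open the characterization of $\WR$ without the closure hypothesis, the characterization in higher arity (even under a simplifying hypothesis), and whether $\WR$ implies $\EHP$. We know of no later work on these three problems, and we solve them here.

Our characterization uses \emph{towers}. Start from one vertex and, at each step, replace every vertex by a finite structure, called its \emph{block}. Different vertices may receive different blocks. Call the tower \emph{forgetful} if every structure induced on at least half of a block reappears among the descendants of only finitely many vertices. The main theorem (Theorem~\ref{thm:general}) says that \emph{a hereditary family in any finite relational language is in $\WR$ if and only if it contains no forgetful tower}.

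For graphs we can say more. Call a graph \emph{transient} for $\cF$ if every induced subgraph on at least half of its vertices has a lexicographic power outside $\cF$. Theorem~\ref{thm:graphs} says that $\cF\in\WR$ if and only if its hereditary subfamilies closed under substitutions are primally almost finite and $\cF$ contains no tower of transient blocks. When $\cF$ is closed under substitutions, none of its members is transient and we recover the statement of~\cite{CM22b}. In general the second condition is needed, and so is the freedom to use different blocks in a single step (Proposition~\ref{prop:example}). Moreover $\WR$, unlike $\AEHP$, is not a Borel set of families (Proposition~\ref{prop:borel}), so no criterion can quantify only over finite graphs and integers.

In arity three or more, the notion of prime structure in~\cite{CM22b} degenerates. We show that primality with respect to \emph{conservative} substitutions is a working replacement: with it, the antichain criterion holds in every language (Theorem~\ref{thm:conservative}). We also determine the persistent families in every language (Theorem~\ref{thm:persistent}), which was known in arity at most two. Lastly, Theorem~\ref{thm:EHP} gives $\WR\subseteq\EHP$ for graphs. It is a short deduction from the theorem of Nguyen, Scott and Seymour on bounded VC~dimension~\cite{NSS23} and the substitution argument of Alon, Pach and Solymosi~\cite{APS01}.

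Towers generalize the recursive blow-ups of~\cite{CM22b}, and our proof that they obstruct $\WR$ adapts the measure estimate of~\cite[Proposition~5.7]{CM22b}. The main new step goes the other way: it produces a tower from an arbitrary limit with no weakly random sub-object.

\medskip

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:local} studies persistence at a point, and Section~\ref{sec:towers} relates towers to limits. Section~\ref{sec:graphs} characterizes $\WR$ for graphs and Section~\ref{sec:EHP} derives the Erd\H{o}s--Hajnal property. Sections~\ref{sec:general} and~\ref{sec:conservative} treat arbitrary languages. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Structures and substitutions}

We work in a finite relational language. As in~\cite{CM22b}, structures are \emph{canonical}: no predicate holds on a tuple with a repeated entry. They are finite unless we say otherwise. Substructures are induced, and $H\leq G$ means that $H$ embeds in $G$. A \emph{half} of $G$ is a substructure with at least $|G|/2$ vertices. An \emph{edge} is the set of entries of a tuple that satisfies some predicate. A structure is \emph{monochromatic} if all its vertices satisfy the same unary predicates.

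Families of structures are taken up to isomorphism. A family is \emph{hereditary} if it is closed under substructures; these are the families of finite models of universal theories. A family is \emph{almost finite} if it has no infinite antichain under $\leq$. Since $\leq$ is well-founded, this is equivalent to saying that every sequence $(H_n)_{n\in\NN}$ in the family has $H_n\leq H_m$ for some $n<m$.

A \emph{blow-up} $\pi\colon G'\to G$ is a surjection $V(G')\to V(G)$ all of whose sections are embeddings of $G$ in $G'$. Its \emph{fibers} are the structures $G'\rest_{\pi^{-1}(v)}$. A composition of blow-ups is a blow-up. For non-empty $F_2$, a \emph{substitution} of $v$ in $F_1$ by $F_2$ is a blow-up of $F_1$ whose fiber over $v$ is a copy of $F_2$ and whose other fibers are single vertices. It is \emph{conservative} if every edge with two vertices in the fiber over $v$ lies inside that fiber.

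We call a family \emph{closed} if it is hereditary and, for all non-empty members $F_1,F_2$ and all $v\in V(F_1)$, it contains some substitution of $v$ in $F_1$ by $F_2$. (In~\cite{CM22b} the second condition is called weak closure under substitutions.) By substituting one vertex at a time, a closed family contains a blow-up of any member with any prescribed non-empty members as fibers. Any finitely many of its members embed in a common member, and it has at most one member with a single vertex.

For graphs, a blow-up is determined by its base and its fibers. The blow-up of $G$ with all fibers $H$ is the lexicographic product $G[H]$, and the \emph{powers} of $G$ are $G^1=G$ and $G^{r+1}=G[G^r]$. A graph is \emph{prime} if it is not obtained by a substitution from two smaller graphs. A prime induced subgraph of a blow-up embeds in the base or in a fiber. A family of graphs is \emph{primally almost finite} if its prime members form an almost finite family.

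The following Ramsey property of iterated substitutions is standard.

\begin{lemma}\label{lem:ramsey}
  Let $\cP$ be closed and let $H\in\cP$ be non-empty.
  \begin{enumerate}
  \item For every $\epsilon>0$ there is a non-empty $G\in\cP$ such that $H$ embeds in every substructure of $G$ with at least $\epsilon|G|$ vertices. For graphs, $G$ can be a power of $H$.
  \item For all $t,c\geq1$ there is $G\in\cP$ such that every $c$-coloring of $V(G)^t$ is constant on some $U_1\times\dots\times U_t$ with $G\rest_{U_i}\cong H$ for all $i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $H_1=H$ and let $H_{r+1}\in\cP$ be a blow-up of $H$ with all fibers $H_r$. A subset of $H_{r+1}$ with no copy of $H$ misses a fiber. By induction, such a subset of $H_r$ has at most $(|H|-1)^r$ of the $|H|^r$ vertices. This gives (i), and also (ii) for $t=1$.

  Suppose $G'$ works for $(t,c)$ and $G''$ works for $(1,c^{|G'|^t})$. Given a $c$-coloring of $V(G')^t\times V(G'')$, color each vertex of $G''$ by the coloring it induces on $V(G')^t$. Choose $U_{t+1}$ monochromatic, and then choose $U_1,\dots,U_t$. So any member of $\cP$ containing $G'$ and $G''$ works for $(t+1,c)$.
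\end{proof}

\subsection{Limits and weak randomness}

A sequence $(G_n)$ of structures of increasing size \emph{converges} to $\phi$ if, for every $H$, the proportion of $|H|$-subsets of $V(G_n)$ inducing a copy of $H$ tends to $\phi(H)$. If all $G_n$ are in $\cF$, then $\phi$ is a \emph{limit of $\cF$}. A limit $\psi$ is a \emph{sub-object} of $\phi$ (for graphs, a \emph{subgraphon}) if there are $G_n\to\phi$ and $H_n\to\psi$ with $H_n\leq G_n$ and $\lim|H_n|/|G_n|>0$. Put
\[
  Q(\phi)=\{H\mid\phi(H)>0\},\qquad
  P(\phi)=\bigcap\{Q(\psi)\mid\psi\text{ is a sub-object of }\phi\}.
\]
The limit $\phi$ is \emph{weakly random} if $P(\phi)=Q(\phi)$. A family is \emph{persistent} if it equals $P(\phi)$ for some $\phi$, and \emph{strongly persistent} if $\phi$ can be chosen weakly random. A hereditary family is in $\WR$ if each of its limits has a weakly random sub-object. Note that $\WR$ passes to hereditary subfamilies.

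\begin{theorem}[Coregliano--Malliaris]\label{thm:CM}
  \leavevmode
  \begin{enumerate}
  \item A family is strongly persistent if and only if it is closed and has a member with two vertices~\cite[Theorem~7.9]{CM22b}.
  \item Every primally almost finite hereditary family of graphs is in $\WR$, and every closed family of graphs in $\WR$ is primally almost finite~\cite[Lemma~5.6 and Theorem~5.4]{CM22b}.
  \item Every primally almost finite hereditary family of graphs has bounded VC~dimension~\cite[Theorem~6.10]{CM22b}.
  \end{enumerate}
\end{theorem}

Here the VC~dimension of a graph is the largest size of a vertex set shattered by the neighborhoods of vertices.

\subsection{Theons}

Let $(X,\mu)$ be an atomless standard probability space. For a finite set $V$, let $\cE_V$ be the product of copies of $(X,\mu)$ indexed by the non-empty subsets of $V$. A \emph{theon} $\cN$ assigns a measurable set $\cN_E\subseteq\cE_{[k]}$ to each $k$-ary predicate $E$. Each $x\in\cE_V$ defines a structure $\cN[x]$ on $V$, in which an injective tuple $\alpha\colon[k]\to V$ satisfies $E$ when $(x_{\alpha(S)})_S\in\cN_E$. Let $\phi_\cN(H)$ be the probability that $\cN[x]\cong H$ for a random $x\in\cE_{V(H)}$.

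By~\cite{CR20}, over any such space the functions $\phi_\cN$ are exactly the limits, and the random structures $\cN[x]$ on $[n]$ converge to $\phi_\cN$ almost surely. In particular, $\phi$ is a limit of a hereditary family $\cF$ if and only if $Q(\phi)\subseteq\cF$.

Call $A\subseteq X$ \emph{positive} if it is measurable and $\mu(A)>0$. Conditioning all coordinates $x_{\{v\}}$ to lie in $A$ gives a sub-object $\phi_A$ of $\phi_\cN$. We write $Q(A)=Q(\phi_A)$ and $P(A)=P(\phi_A)$. The family $Q(A)$ is hereditary and increases with $A$. We use the following facts without further mention (\cite[Lemma~5.8]{CM22a}, and \cite[Lemma~7.2]{CM22b} with its proof). In all of them, $B$ ranges over positive subsets of $A$.
\begin{itemize}
\item Every sub-object $\psi$ of $\phi_A$ has $Q(\psi)=Q(B)$ for some $B$.
\item We have $P(A)=\bigcap_B Q(B)$.
\item The limit $\phi_A$ has a weakly random sub-object if and only if $P(B)=Q(B)$ for some $B$.
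\end{itemize}

\section{Local persistence}\label{sec:local}

In arity at most two the family $P(\phi)$ is closed, but in higher arity this can fail~\cite[Lemma~7.3 and Example~7.4]{CM22b}. In this section we show that closure is restored when persistence is measured at a single point. This is needed for building towers, and it also gives the following description.

\begin{theorem}\label{thm:persistent}
  In any finite relational language, a family is persistent if and only if it is the intersection of a non-empty collection of closed families, each having a member with two vertices.
\end{theorem}

Fix a theon $\cN$. We say that a structure $F$ is \emph{realized on} measurable sets $(A_u)_{u\in V(F)}$ if
\begin{equation}\label{eq:realized}
  \{x\in\cE_{V(F)}\mid\cN[x]=F\text{ and }x_{\{u\}}\in A_u\text{ for all }u\}
\end{equation}
has positive measure. The first lemma refines the Fubini argument of~\cite[Lemma~7.3]{CM22b} by keeping track of these sets.

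\begin{lemma}\label{lem:subst}
  Let $F$ be realized on $(A_u)_u$ and let $v\in V(F)$. Let $\cG$ be a family of non-empty structures that meets $Q(B)$ for every positive $B\subseteq A_v$. Then there is a substitution $\pi\colon F'\to F$ of $v$ by a member of $\cG$ such that $F'$ is realized on $(A_{\pi(u)})_{u\in V(F')}$.
\end{lemma}

\begin{proof}
  Let $U=V(F)\setminus\{v\}$. For $y\in\cE_U$ and $a\in X$, let $q(y,a)$ be the measure of the section of~\eqref{eq:realized} in which the coordinates indexed by subsets of $U$ equal $y$ and $x_{\{v\}}=a$. By Fubini's Theorem, the set $B_y=\{a\mid q(y,a)>0\}\subseteq A_v$ is positive for a set of $y$ of positive measure. For $G\in\cG$, with vertex set $W$ disjoint from $U$, put
  \[
    I_G(y)=\int_{\{z\in\cE_W\mid\cN[z]=G\}}\ \prod_{w\in W}q(y,z_{\{w\}})\,dz.
  \]
  This is positive whenever $B_y$ is positive and $G\in Q(B_y)$. Since $\cG$ is countable, some $G\in\cG$ has $\int I_G(y)\,dy>0$.

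  For a random $x\in\cE_{U\cup W}$, consider the event that $\cN[x]\rest_W=G$ and, for each $w\in W$, the coordinates indexed by subsets of $U\cup\{w\}$ form a point of~\eqref{eq:realized} after renaming $w$ as $v$. The coordinates $x_{S\cup\{w\}}$ with $\varnothing\neq S\subseteq U$ are independent for different $w$, so the event has probability $\int I_G(y)\,dy$. On this event, $\cN[x]$ is a substitution of $v$ in $F$ by $G$ with its vertices in the required sets. One of the finitely many structures on $U\cup W$ therefore serves as $F'$.
\end{proof}

For each $H$, choose a maximal collection $\cZ_H$ of pairwise disjoint positive sets $B$ with $H\notin Q(B)$. It is countable, so its union $Z_H$ is measurable. By maximality, every positive $A$ with $H\notin Q(A)$ is contained in $Z_H$ up to a null set. It follows that
\begin{equation}\label{eq:ZH}
  H\in P(A)\iff\mu(A\cap Z_H)=0.
\end{equation}
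For $a\in X$, let $P_a=\{H\mid a\notin Z_H\}$.

\begin{lemma}\label{lem:local}
  Let $A$ be positive. For almost every $a\in A$, the family $P_a$ is closed, has a member with two vertices and satisfies $P(A)\subseteq P_a\subseteq Q(A)$.
\end{lemma}

\begin{proof}
  The inclusions follow from the preceding paragraph, as there are countably many $H$. For finite families $\cH^+$ and $\cH^-$, consider the set
  \[
    Y=\{a\mid\cH^+\subseteq P_a\text{ and }\cH^-\cap P_a=\varnothing\}.
  \]
  Suppose $Y$ is positive. Intersecting it with a suitable member of $\cZ_H$ for each $H\in\cH^-$ gives a positive set $B$ with $\cH^-\cap Q(B)=\varnothing$, and $\cH^+\subseteq P(B)$ by~\eqref{eq:ZH}. No such $B$ exists in the following cases:
  \begin{itemize}
  \item $\cH^+=\{G\}$ and $\cH^-=\{H\}$ with $H\leq G$;
  \item $\cH^+=\varnothing$ and $\cH^-$ consists of all structures with two vertices;
  \item $\cH^+=\{F_1,F_2\}$ with $F_2$ non-empty, and $\cH^-$ consists of all substitutions of a given $v$ in $F_1$ by $F_2$.
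  \end{itemize}
  The first two are clear and the third is Lemma~\ref{lem:subst} with $\cG=\{F_2\}$. These cases give countably many null sets $Y$, outside of which $P_a$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:persistent}]
  Let $X_0$ be a conull set on which Lemma~\ref{lem:local} holds for $A=X$. If $H\notin P(X)$, then $Z_H$ is positive and so meets $X_0$. Hence $P(\phi_\cN)=\bigcap_{a\in X_0}P_a$.

  Conversely, since there are countably many structures, an intersection as in the statement can be written as $\bigcap_{i\in\NN}\cP_i$ with each $\cP_i$ in the collection. By Theorem~\ref{thm:CM}(i), there is a weakly random theon $\cN^i$ over $[0,1]$ with $Q(\phi_{\cN^i})=\cP_i$. Consider $\NN\times[0,1]$, where the $i$th copy of $[0,1]$ has weight $2^{-i-1}$. Put a point in $\cN_E$ if its singleton coordinates have a common first component $i$ and the second components of all its coordinates form a point of $\cN^i_E$. Every positive $B\subseteq\{i\}\times[0,1]$ has $Q(B)=\cP_i$, and every positive set contains such a $B$ for some $i$. Thus $P(\phi_\cN)=\bigcap_i\cP_i$.
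\end{proof}

\begin{definition}
  The \emph{core} $\cF^\circ$ of a hereditary family $\cF$ is the union of its closed subfamilies. A structure with at least two vertices is \emph{transient for $\cF$} if none of its halves is in $\cF^\circ$.
\end{definition}

A graph is in $\cF^\circ$ if and only if all of its powers are in $\cF$. Indeed, the induced subgraphs of the powers of $G$ form a closed family, because $G^r[G^s]\cong G^{r+s}$. Lemma~\ref{lem:local} immediately gives the following.

\begin{corollary}\label{cor:core}
  If $A$ is positive and $Q(A)\subseteq\cF$, then $P(A)\subseteq\cF^\circ$.
\end{corollary}

\section{Towers of blow-ups}\label{sec:towers}

In this section we define towers and show how to pass from towers to limits and back.

\begin{definition}
  A \emph{tower} $R$ is a sequence of blow-ups
  \[
    R_0\leftarrow R_1\leftarrow R_2\leftarrow\cdots
  \]
  in which $|R_0|=1$ and all fibers have at least two vertices. It is a tower \emph{in $\cF$} if every $R_n$ is in $\cF$.

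  The vertices of $R_n$ are the \emph{nodes of level $n$}. The nodes form a rooted tree, and we write $w\succeq v$ if $w$ is $v$ or a descendant of $v$. The \emph{block} of $v$ is the fiber over $v$, that is, the structure induced on its children. Let $\Age(v)$ be the family of structures that embed in $R_m\rest_{\{w\in V(R_m)\mid w\succeq v\}}$ for some $m$, and let
  \[
    \Tail(R)=\{H\mid H\in\Age(v)\text{ for infinitely many nodes }v\}.
  \]
  The tower is \emph{forgetful} if no half of a block is in $\Tail(R)$.
\end{definition}

Let $X_R$ be the set of infinite branches of the tree and let $X_v$ be the set of branches through $v$. The sets $X_v$ form a base of a topology on $X_R$. A level \emph{separates} a set of branches if they pass through distinct nodes of that level. We define an infinite structure $R_\infty$ on $X_R$ by letting a tuple of distinct branches satisfy the same predicates as its nodes at a separating level. By the definition of blow-up, the choice of level is irrelevant. Note that $\Age(v)$ is the family of finite substructures of $R_\infty\rest_{X_v}$.

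Choosing successive children uniformly at random gives an atomless probability measure on $X_R$. We view $R_\infty$ as a theon over this space that ignores all non-singleton coordinates. Then $Q(X_v)\subseteq\Age(v)$, so a tower in a hereditary family $\cF$ defines a limit of $\cF$.

\begin{proposition}\label{prop:obstruct}
  Let $R$ be a tower in a hereditary family $\cF$. If $R$ is forgetful, or if all its blocks are transient for $\cF$, then $\cF\notin\WR$.
\end{proposition}

\begin{proof}
  Let $A\subseteq X_R$ be positive and call a node $v$ \emph{live} if $A\cap X_v$ is positive. The parent of a live node is live. If fewer than half of the children of each node were live, then the sets $X_v$ with $v$ live of level $n$ would have total measure at most $2^{-n}$, and $A$ would be null. So the live children of some node induce a half $H$ of its block. Any choice of one branch of $A$ through each of these children gives a copy of $H$. Hence $H\in Q(A)$.

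  Every level has a live node $v$, and $P(A)\subseteq Q(A\cap X_v)\subseteq\Age(v)$. So $P(A)\subseteq\Tail(R)$. Also $P(A)\subseteq\cF^\circ$ by Corollary~\ref{cor:core}. Under either hypothesis we get $H\notin P(A)$. Thus the limit defined by $R$ has no weakly random sub-object.
\end{proof}

The next proposition is the main tool for the converse.

\begin{proposition}\label{prop:dichotomy}
  Let $\cF$ be hereditary and let $A$ be a positive set in a theon with $Q(A)\subseteq\cF$. Then at least one of the following holds.
  \begin{enumerate}
  \item There are a positive $B\subseteq A$ and a closed family $\cP$ with $Q(B)\subseteq\cP\subseteq\cF$.
  \item There is a forgetful tower in $\cF$ whose blocks are all transient for $\cF$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Assume that (i) fails. We first claim that $Q(B)$ contains a transient structure for every positive $B\subseteq A$. Suppose not, and take $G_n\in Q(B)$ with $|G_n|\geq2$ converging to $\phi_B$. Each $G_n$ has a half $H_n$ that lies in a closed family $\cP_n\subseteq\cF$. Passing to a subsequence, we may assume that $H_n$ converges to some $\psi$, that $|H_n|/|G_n|$ converges, and that the indicator functions of the $\cP_n$ converge pointwise to that of a family $\cP\subseteq\cF$.

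  The family $\cP$ is closed, because a given vertex of a given structure has only finitely many substitutions by another given structure. Every member of $Q(\psi)$ embeds in $H_n$ for all large $n$, so $Q(\psi)\subseteq\cP$. But $\psi$ is a sub-object of $\phi_B$, so $Q(\psi)=Q(B')$ for a positive $B'\subseteq B$. This gives (i), and the contradiction proves the claim.

  Next we describe how to shrink a realization. Suppose $F$ is realized on subsets $(A_u)_u$ of $A$, and let $v\in V(F)$ and $H\notin\cF^\circ$. By Corollary~\ref{cor:core} and~\eqref{eq:ZH}, the set $A_v\setminus Z_H$ is null. By countable additivity, $F$ remains realized when $A_v$ is replaced by its intersection with a suitable member of $\cZ_H$. After this replacement we have $H\notin Q(A_v)$.

  We now build a tower $R$ and positive sets $A_v$ such that each $R_n$ is realized on $(A_v)_{v\in V(R_n)}$. Let $R_0$ be a one-vertex member of $Q(A)$, with set $A$. Given $R_n$, apply Lemma~\ref{lem:subst} to each of its vertices in turn, taking for $\cG$ the transient structures; the claim supplies the hypothesis. We obtain a blow-up $\pi\colon R_{n+1}\to R_n$ with transient fibers that is realized on $(A_{\pi(w)})_w$. After finitely many shrinkings, $R_{n+1}$ is realized on sets $A_w\subseteq A_{\pi(w)}$ such that every member of $Q(A_w)$ with at most $n+1$ vertices is in $\cF^\circ$.

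  Since $A_w\subseteq A_v$ whenever $w\succeq v$, we have $\Age(v)\subseteq Q(A_v)$ for every node $v$. At the root, this shows that $R$ is a tower in $\cF$. A member of $\Tail(R)$ lies in $\Age(v)$ for nodes $v$ of arbitrarily large level, so $\Tail(R)\subseteq\cF^\circ$. As the blocks are transient, $R$ is forgetful.
\end{proof}

\section{The class $\WR$ for graphs}\label{sec:graphs}

In this section we remove the closure hypothesis from the characterization of $\WR$ for graphs, and then show that several simpler answers are impossible.

\begin{theorem}\label{thm:graphs}
  For a hereditary family $\cF$ of graphs, the following are equivalent.
  \begin{enumerate}
  \item We have $\cF\in\WR$.
  \item There is no forgetful tower in $\cF$.
  \item Every closed subfamily of $\cF$ is primally almost finite, and every tower in $\cF$ has a block with a half all of whose powers are in $\cF$.
  \end{enumerate}
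\end{theorem}

The \emph{top} of a set $Y$ of at least two branches is the node $v$ of largest level with $Y\subseteq X_v$.

\begin{lemma}\label{lem:top}
  In a tower of graphs, if a finite set $Y$ of at least two branches induces a prime graph, then this graph embeds in the block of the top of $Y$.
\end{lemma}

\begin{proof}
  Sending each branch of $Y$ to the child of the top through which it passes makes the graph a blow-up of an induced subgraph of the block. All fibers are smaller than $Y$, so the graph embeds in the base.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
  The second condition of (iii) says that no tower in $\cF$ has only transient blocks. So (i) implies (ii) and (iii) by Proposition~\ref{prop:obstruct} and Theorem~\ref{thm:CM}(ii).

  Suppose (i) fails. Take a theon with $Q(X)\subseteq\cF$ and no weakly random sub-object, and apply Proposition~\ref{prop:dichotomy} with $A=X$. Under its second alternative, both (ii) and (iii) fail. Under its first, $\phi_B$ is a limit of a closed family $\cP\subseteq\cF$ and has no weakly random sub-object. By Theorem~\ref{thm:CM}(ii), $\cP$ contains an infinite antichain $(H_n)_{n\in\NN}$ of prime graphs, so (iii) fails.

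  To see that (ii) also fails in this case, we use the construction of~\cite{CM22b}. By Lemma~\ref{lem:ramsey}, there is a power $G_n$ of $H_n$ all of whose halves contain $H_n$. The tower whose blocks of level $n$ all equal $G_n$ lies in $\cP$. For $m\neq n$ we have $H_n\not\leq G_m$, so by Lemma~\ref{lem:top} every copy of $H_n$ has its top at level $n$. Hence $H_n$ is not in the tail, and the tower is forgetful.
\end{proof}

For the examples, call a cycle \emph{long} if it has length at least five. Long cycles are prime. For $\ell\geq5$, fix a power $G_\ell$ of $C_\ell$ all of whose halves contain $C_\ell$. The prime induced subgraphs of $G_\ell$ other than $C_\ell$ are paths or have at most two vertices. Consequently, a family of induced subgraphs of iterated blow-ups of the graphs $G_\ell$ is primally almost finite as soon as it contains only finitely many long cycles.

Call a tower \emph{uniform} if blocks of the same level are isomorphic. The limits of uniform towers of graphs are the recursive blow-ups of~\cite{CM22b}.

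\begin{proposition}\label{prop:example}
  There is a hereditary family of graphs $\cF\notin\WR$ such that every closed subfamily of $\cF$ is primally almost finite and the limit of every uniform tower in $\cF$ has a weakly random subgraphon.
\end{proposition}

\begin{proof}
  Build a tower level by level, giving each node $v$ the block $G_{\ell(v)}$, where the numbers $\ell(v)\geq5$ are pairwise distinct. Let $\cF$ be the family of finite induced subgraphs of $R_\infty$. By Lemma~\ref{lem:top}, every long cycle in $\cF$ is some $C_{\ell(v)}$, and all copies of $C_{\ell(v)}$ have top $v$. So the tower is forgetful and $\cF\notin\WR$.

  Suppose $C_{\ell(v)}[C_{\ell(w)}]\in\cF$. A copy of this graph is a union of copies of $C_{\ell(v)}$, so its top is $v$. It is also a union of copies of $C_{\ell(w)}$, so its top is $w$. Hence $v=w$.

  It follows that a closed subfamily of $\cF$ contains at most one long cycle. It also follows that if a block of a uniform tower in $\cF$ contains a long cycle, then the blocks of later levels contain no other long cycle. The induced subgraphs of such a tower thus form a primally almost finite family, and Theorem~\ref{thm:CM}(ii) applies.
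\end{proof}

We identify families of graphs with their indicator functions, under the product topology.

\begin{proposition}\label{prop:borel}
  The set of hereditary families of graphs in $\WR$ is not Borel.
\end{proposition}

\begin{proof}
  Assign distinct numbers $\ell(s)\geq5$ to the finite strings $s$ over $\NN$. Let $D_s$ be the lexicographic product of the graphs $G_{\ell(t)}$ over all prefixes $t$ of $s$, with shorter prefixes outermost. For a non-empty tree $S$ of strings, let $\cF_S$ consist of the induced subgraphs of the $D_s$ with $s\in S$. The map $S\mapsto\cF_S$ is Borel, and the set of trees with an infinite branch is not Borel~\cite[Theorem~27.1]{Kec95}. So it suffices to prove that $\cF_S\in\WR$ if and only if $S$ has no infinite branch.

  The graphs $D_s$ along an infinite branch form a tower in $\cF_S$, which is forgetful by Lemma~\ref{lem:top}. Suppose instead that $S$ has no infinite branch, and let $H_n\leq D_{s_n}$ converge to $\phi$, where $s_n\in S$. Among the strings that are prefixes of $s_n$ for infinitely many $n$, there is a maximal one, $t$. Keep only those $n$ for which $t$ is a prefix of $s_n$.

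  Some fiber of $D_{s_n}\to D_t$ contains an induced subgraph $H_n'$ of $H_n$ with at least $|H_n|/|D_t|$ vertices. If $C_{\ell(s)}\leq H_n'$, then $s$ properly extends $t$ and is a prefix of $s_n$. For each $s$ this happens for only finitely many $n$. So a subsequence of $(H_n')$ converges to a sub-object $\psi$ of $\phi$ for which $Q(\psi)$ has no long cycles. By Theorem~\ref{thm:CM}(ii) we have $Q(\psi)\in\WR$, and so $\phi$ has a weakly random sub-object.
\end{proof}

\section{The Erd\H{o}s--Hajnal property and weak randomness}\label{sec:EHP}

A family of graphs is in $\EHP$ if there is $c>0$ such that each member $G$ has a clique or anti-clique of size at least $|G|^c$. Nguyen, Scott and Seymour~\cite{NSS23} proved that every family of bounded VC~dimension is in $\EHP$. It was observed in~\cite[Section~9]{CM22b} that closed families in $\WR$ are therefore in $\EHP$, and it was asked there whether closure is needed. It is not.

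\begin{theorem}\label{thm:EHP}
  Every hereditary family of graphs in $\WR$ is in $\EHP$.
\end{theorem}

Let $\Forb(H)$ be the family of graphs in which $H$ does not embed. The next lemma is the argument of~\cite{APS01}, carried out inside a hereditary family.

\begin{lemma}\label{lem:APS}
  Let $\cF$ be a hereditary family of graphs and let $F$ be the substitution of $v$ in $F_1$ by $F_2$. If $\cF\cap\Forb(F_1)$ and $\cF\cap\Forb(F_2)$ are in $\EHP$, then so is $\cF\cap\Forb(F)$.
\end{lemma}

\begin{proof}
  Let $c$ be an exponent valid for both families and let $k=|F_1|$. Let $G\in\cF\cap\Forb(F)$ have $n\geq2$ vertices, let $h\geq2$ be the largest size of a clique or anti-clique of $G$, and put $m=\lfloor h^{1/c}\rfloor+1\leq h^{1+1/c}$. It suffices to show $n\leq m^{k+1}$, so assume $n\geq m$.

  Every set of $m$ vertices contains copies of both $F_1$ and $F_2$. By double counting, $F_1$ has at least $\binom nk/\binom mk\geq(n/m)^k$ embeddings in $G$. An embedding of $F_1-v$ has fewer than $m$ extensions to $F_1$, since otherwise the possible images of $v$ would contain $F_2$ and $G$ would contain $F$. Hence $(n/m)^k\leq n^{k-1}m$, as required.
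\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EHP}]
  Suppose $\cF_0\in\WR\setminus\EHP$ and enumerate all graphs as $H_0,H_1,\dots$. Let $\cF_{n+1}=\cF_n\cap\Forb(H_n)$ if this family is not in $\EHP$, and let $\cF_{n+1}=\cF_n$ otherwise. No $\cF_n$ is in $\EHP$. Put $\cP=\bigcap_n\cF_n$.

  A graph $H$ is in $\cP$ if and only if $\cF_n\cap\Forb(H)\in\EHP$ for all large $n$. Indeed, if $H=H_i\in\cP$, then $H$ was not removed at step $i$, so this holds for all $n\geq i$. If $H\notin\cP$, then $\cF_n\cap\Forb(H)=\cF_n$ for all large $n$. By Lemma~\ref{lem:APS}, the family $\cP$ is closed.

  Since $\cP\subseteq\cF_0$, we have $\cP\in\WR$. By Theorem~\ref{thm:CM}, there is $d$ such that all members of $\cP$ have VC~dimension less than $d$. For large $n$, the families $\cF_n$ and $\cP$ have the same graphs on at most $d+2^d$ vertices. Shattering a $d$-set is witnessed on that many vertices, so $\cF_n$ has bounded VC~dimension. Then $\cF_n\in\EHP$ by~\cite{NSS23}, a contradiction.
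\end{proof}

\section{The class $\WR$ for universal theories}\label{sec:general}

We now prove the characterization with no restriction on the language.

\begin{theorem}\label{thm:general}
  A hereditary family $\cF$ in a finite relational language is in $\WR$ if and only if there is no forgetful tower in $\cF$.
\end{theorem}

Descending chains of closed families take over the role of antichains of prime graphs. In higher arity a blow-up is not determined by its base and fibers, so we need a Ramsey argument to make the levels of the tower compatible.

\begin{lemma}\label{lem:chain}
  If $\cP_0\supsetneq\cP_1\supsetneq\cdots$ are closed families, then there is a forgetful tower in $\cP_0$.
\end{lemma}

\begin{proof}
  Each $\cP_n$ is infinite, so it contains the unique one-vertex member $R_0$ of $\cP_0$. Choose $H_n\in\cP_n\setminus\cP_{n+1}$; then $|H_n|\geq2$. By Lemma~\ref{lem:ramsey}(i), there is $G_n\in\cP_n$ all of whose halves contain $H_n$. We construct a tower in which every node $v$ of level $n$ has block $G_n$ and satisfies $\Age(v)\subseteq\cP_n$. Its tail lies in $\bigcap_n\cP_n$, so it is forgetful.

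  Say that $R_0\leftarrow\dots\leftarrow R_n$ \emph{extends by} a non-empty structure $G$ if there is a blow-up $R'\to R_n$ with all fibers isomorphic to $G$ such that, for every $i\leq n$, the fibers of the composition $R'\to R_i$ are in $\cP_i$. In that case it also extends by every non-empty substructure of $G$. Call the sequence \emph{good} if it extends by every non-empty member of $\cP_n$. The sequence consisting of $R_0$ alone is good, and in a good sequence the fibers of $R_n\to R_i$ are in $\cP_i$. So it suffices to prolong a good sequence to a good sequence by a blow-up $R_{n+1}\to R_n$ with all fibers $G_n$.

  Let $V=V(R_n)\times V(G_n)$ and let $c$ be the number of structures on $V$. Fix a non-empty $G\in\cP_{n+1}$. Apply Lemma~\ref{lem:ramsey}(ii) to $G$ with $t=|V|$ and $c$ colors to obtain $G^*\in\cP_{n+1}$. Let $D\in\cP_n$ be a blow-up of $G_n$ with all fibers $G^*$, and let $R'$ witness that our sequence extends by $D$. We identify $V(R')$ with $V\times V(G^*)$.

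  Color each $f\in V(G^*)^V$ by the structure that $R'$ induces on $\{(w,f(w))\mid w\in V\}$, viewed as a structure on $V$. There are copies $U_w$ of $G$ in $G^*$ such that $\prod_wU_w$ has a single color $S$. Then $S$ is a blow-up of $R_n$ with all fibers $G_n$. The restriction of $R'$ to $\bigcup_w(\{w\}\times U_w)$ is a blow-up of $S$, and it witnesses that $R_0\leftarrow\dots\leftarrow R_n\leftarrow S$ extends by $G$.

  The structure $S$ depends on $G$, but it has finitely many possible values. If each value failed for some non-empty member of $\cP_{n+1}$, then all of them would fail for a common superstructure of these members in $\cP_{n+1}$. So one value works for every $G$, and we take it as $R_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
  One direction is Proposition~\ref{prop:obstruct}. For the other, suppose that $\cF$ contains no forgetful tower but some theon with $Q(X)\subseteq\cF$ has no weakly random sub-object.

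  Let $A_0=X$. Given a positive set $A_n$, apply Proposition~\ref{prop:dichotomy} to $A_n$ and the hereditary family $Q(A_n)$. This family lies in $\cF$, so the second alternative is impossible. We obtain a positive $B_n\subseteq A_n$ and a closed family $\cP_n$ with $Q(B_n)\subseteq\cP_n\subseteq Q(A_n)$. Since $P(B_n)\neq Q(B_n)$, there is a positive $A_{n+1}\subseteq B_n$ with $Q(A_{n+1})\subsetneq Q(B_n)$. Then
  \[
    \cP_{n+1}\subseteq Q(A_{n+1})\subsetneq Q(B_n)\subseteq\cP_n
  \]
  for all $n$, and Lemma~\ref{lem:chain} gives a forgetful tower in $\cF$, a contradiction.
\end{proof}

\section{Conservative substitution and primality}\label{sec:conservative}

When all predicates have arity at least three, every structure with three or more vertices is a substitution of smaller ones~\cite[Remark~3.13]{CM22b}. In this section we use Theorem~\ref{thm:general} to show that the antichain criterion survives if only conservative substitutions are counted.

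\begin{definition}
  A non-empty set $M\subseteq V(F)$ is a \emph{module} of $F$ if the following hold.
  \begin{enumerate}[label={(M\arabic*)}]
  \item If a tuple has exactly one entry in $M$, then replacing that entry by another element of $M$ does not change which predicates the tuple satisfies.
  \item Every edge with at least two elements in $M$ is contained in $M$.
  \end{enumerate}
  We call $F$ \emph{c-prime} if it has no module $M$ with $2\leq|M|<|F|$.
\end{definition}

For hypergraphs, this is the notion of module of Boussa\"iri, Chergui, Ille and Zaidi~\cite{BCIZ18}. A structure is c-prime exactly when it is not a conservative substitution of smaller structures. In arity at most two, (M2) is vacuous and c-prime means prime. A hereditary family is \emph{conservatively closed} if, for all non-empty members $F_1,F_2$ and all $v\in V(F_1)$, it contains a conservative substitution of $v$ in $F_1$ by $F_2$.

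\begin{theorem}\label{thm:conservative}
  Let $\cF$ be a hereditary family in a finite relational language. If the monochromatic c-prime members of $\cF$ form an almost finite family, then $\cF\in\WR$. If $\cF$ is conservatively closed, then the converse also holds.
\end{theorem}

The proof for graphs does not carry over, because a strongly persistent family need not be conservatively closed. We will show instead that in a tower where conservative substitutions are unavailable, every finite structure among the descendants of some node extends to a c-prime one. Note that if $M$ is a module of $F$ and $Y\subseteq V(F)$ meets $M$, then $M\cap Y$ is a module of $F\rest_Y$.

\begin{lemma}\label{lem:module}
  Let $S\subseteq V(F)$ and suppose that every module of $F$ containing two elements of $S$ contains $S$. Then $F\rest_S$ embeds in a c-prime substructure of $F$.
\end{lemma}

\begin{proof}
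  We use induction on $|F|$. We may assume that $F$ has a module $M$ with $2\leq|M|<|F|$.

  Suppose $S\subseteq M$. Every edge either lies in $M$ or has at most one element in $M$. Together with (M1) for $M$, this shows that each module of $F\rest_M$ is a module of $F$. So the inductive hypothesis applies to $F\rest_M$.

  Otherwise $|S\cap M|\leq1$. Let $F'$ be obtained by deleting all of $M$ except one vertex $m$, chosen in $S$ if possible. A tuple that satisfies a predicate and is not contained in $M$ has at most one entry in $M$, and this entry can be exchanged with $m$. Hence for each module $N$ of $F'$, the set $N$ (if $m\notin N$) or $N\cup M$ (if $m\in N$) is a module of $F$. It has the same intersection with $S$ as $N$ does, so the inductive hypothesis applies to $F'$.
\end{proof}

\begin{lemma}\label{lem:cprime}
  Let $R$ be a tower and let $\cP=\bigcap_w\Age(w)$, where $w$ ranges over all nodes. If every finite c-prime substructure of $R_\infty$ is in $\cP$, then $\Age(v)\subseteq\cP$ for some node $v$.
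\end{lemma}

\begin{proof}
  We repeatedly use the following consequence of the definition of $R_\infty$.
  \begin{itemize}
  \item[$(*)$] If a level separates a finite set of branches, then moving each branch to any branch through the same node of that level is an isomorphism of the induced structures.
  \end{itemize}
  Say that a branch $u\notin X_w$ \emph{sees} the node $w$ if some edge of $R_\infty$ contains $u$ and at least two elements of $X_w$. If $u$ does not see $w$, then it sees no descendant of $w$.

  \medskip\noindent\emph{Case 1: for every node $v$ and every branch $u\notin X_v$, some $w\succeq v$ is not seen by $u$.}

  We show that $\cP$ is conservatively closed. Let $F_1,F_2\in\cP$ be non-empty and let $s$ be any node. Take a copy $U\cup\{p\}\subseteq X_s$ of $F_1$, where $p\notin U$ is the vertex to be substituted. Let $v\succeq s$ be the node of $p$ at a level that separates this copy. Applying the assumption once for each element of $U$, we find $w\succeq v$ that is seen by no element of $U$. Take a copy $M\subseteq X_w$ of $F_2$. By $(*)$, the set $U\cup M$ induces a substitution of $p$ in $F_1$ by $F_2$, and by the choice of $w$ it is the conservative one. Since $s$ was arbitrary, this substitution is in $\cP$.

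  By induction on size, every finite substructure of $R_\infty$ is now in $\cP$, so the root is the required node.

  \medskip\noindent\emph{Case 2: there are a node $v'$ and a branch $u\notin X_{v'}$ that sees every $w\succeq v'$.}

  Take an edge $e$ containing $u$ and distinct $p,p'\in X_{v'}$. Let $v\succeq v'$ be the node of $p$ at a level that separates $e$. By $(*)$, the set $(e\setminus\{p\})\cup\{z\}$ is an edge for every $z\in X_v$. Let $Y\supseteq e$ be finite. If a module of $R_\infty\rest_Y$ contains $u$ and an element of $X_v$, then by (M2) it contains $p'$. Applying (M2) to $u$ and $p'$ gives the following.
  \begin{itemize}
  \item[$(\dagger)$] A module of $R_\infty\rest_Y$ that contains $u$ and meets $X_v$ contains $Y\cap X_v$.
  \end{itemize}

  Call a pair $(x,y)$ of distinct branches of $X_v$ \emph{tied} if there is a finite $Y\supseteq\{x,y,u\}$ such that every module of $R_\infty\rest_Y$ containing $x$ and $y$ contains $u$. Any finite superset of such a witness $Y$ is again a witness. By $(*)$, the tied pairs form an open subset of $X_v^2$.

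  We claim that they are dense. Every non-empty open subset of $X_v^2$ contains a set $X_{w_1}\times X_{w_2}$, where $w_1,w_2\succeq v$ are distinct nodes of the same level. Since $u$ sees $w_1$, some tuple $t$ satisfying a predicate $E$ has among its entries $u$ and two distinct branches $x,x'\in X_{w_1}$. Choose $y\in X_{w_2}$ that is not an entry of $t$. Let $Y$ consist of $y$ and the entries of $t$, and let $t'$ be $t$ with $x$ replaced by $y$. If $t'$ satisfies $E$, then $x'$, $y$ and $u$ lie in one edge, so $(x',y)$ is tied by (M2). If $t'$ does not satisfy $E$, then by (M1) a module containing $x$ and $y$ contains a second entry of $t$. By (M2) it contains $u$, so $(x,y)$ is tied. This proves the claim.

  Now let $H\in\Age(v)$. By $(*)$, the embeddings of $H$ in $R_\infty\rest_{X_v}$ form a non-empty open subset of $X_v^{V(H)}$. A finite intersection of dense open sets is dense, so $H$ has a copy $S\subseteq X_v$ in which all pairs are tied. Let $Y$ be a finite set containing $S$, $e$ and witnesses for these pairs. A module of $R_\infty\rest_Y$ with two elements in $S$ contains $u$, and so it contains $S$ by $(\dagger)$. By Lemma~\ref{lem:module}, $H$ embeds in a finite c-prime substructure of $R_\infty$. Since $\cP$ is hereditary, $H\in\cP$.
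\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conservative}]
  Suppose that the monochromatic c-prime members of $\cF$ form an almost finite family but $\cF\notin\WR$. By Theorem~\ref{thm:general}, there is a forgetful tower $R$ in $\cF$. Each $R_n$ is monochromatic, being a blow-up of a single vertex.

  There is a node $r$ such that the families $\Age(w)$ with $w\succeq r$ all have the same c-prime members. Otherwise we would find nodes $v_0\prec v_1\prec\cdots$ and c-prime structures $H_n\in\Age(v_n)\setminus\Age(v_{n+1})$. These satisfy $H_n\not\leq H_m$ for all $n<m$, contrary to almost finiteness.

  The node $r$ and its descendants form a tower satisfying the hypothesis of Lemma~\ref{lem:cprime}. So there is $v\succeq r$ with $\Age(v)\subseteq\Age(w)$ for all $w\succeq r$. The block of $v$ is then in $\Tail(R)$. It is a half of itself, which contradicts forgetfulness.

  For the converse, let $\cF$ be conservatively closed and let $(H_n)_{n\in\NN}$ be an antichain of c-prime members of $\cF$. Put
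  \[
    \cP_n=\{G\in\cF\mid H_i\not\leq G\text{ for all }i<n\}.
  \]
  A copy of a c-prime structure either lies inside a given module or meets it in at most one vertex. So if it embeds in a conservative substitution, it embeds in one of the two factors. Hence each $\cP_n$ is closed. Since $H_n\in\cP_n\setminus\cP_{n+1}$, Lemma~\ref{lem:chain} and Theorem~\ref{thm:general} give $\cF\notin\WR$.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

We have shown that forgetful towers are the only obstruction to $\WR$, for every hereditary family in every finite relational language. For conservatively closed families this reduces to an antichain condition, and for graphs $\WR$ implies $\EHP$.

By Lemma~\ref{lem:chain} and Theorem~\ref{thm:general}, a family in $\WR$ has no infinite strictly descending chain of closed subfamilies. The proof of Theorem~\ref{thm:conservative} shows that this chain condition is also sufficient for conservatively closed families. Is it sufficient for every closed family? The question is open only when some predicate has arity at least three.

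Proposition~\ref{prop:borel} says nothing about the countably many families defined by finitely many forbidden induced subgraphs. Is membership of such a family in $\WR$ decidable from the list of forbidden graphs?

\end{document}
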